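\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gg}{\mathfrak{g}}
\newcommand{\Kg}{\mathfrak{k}}
\newcommand{\Pg}{\mathfrak{p}}
\newcommand{\Tg}{\mathfrak{t}}
\newcommand{\Hg}{\mathfrak{h}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{The spectrum of the Hodge Laplacian on symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the $L^2$ spectrum on differential forms, in every degree, on every symmetric space of noncompact type. For irreducible spaces we find the size of the spectral gap up to absolute constants. For ten classical series we compute its limit as the rank tends to infinity: exactly two profiles occur, and each has infinitely many corners.
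\end{abstract}
\maketitle

\section{Introduction}

Let $X=G/K$ be a symmetric space of noncompact type, of dimension $d$ and rank $l$. Here $G$ is the identity component of the isometry group, and the metric comes from the Killing form. Let $\alpha_p$ be the bottom of the $L^2$ spectrum of the Hodge--de Rham Laplacian $\Delta_p$ on $p$-forms. The kernel estimates of Lohou\'e and Mehdi \cite{LM} and of Carron \cite{C} are expressed in terms of $\alpha_p$, and so are the vanishing theorems they give on quotients of $X$. Carron closes his paper by pointing out how hard this number is to compute.

What is known in general is where it vanishes. Put
$$m=\tfrac12(d-\rk G+\rk K),\qquad q=\dist\big(p,[m,d-m]\big),$$
where $\rk$ is the complex rank. Then $\alpha_p=0$ if and only if $q=0$ (\cite{Bo,Lo,O}).

Let $\Gg=\Kg\oplus\Pg$ be the Cartan decomposition and $\Tg$ a Cartan subalgebra of $\Kg$. The Killing form makes $V=i\Tg$ a Euclidean space, which we identify with its dual. Let $\rho_K$ be a half sum of positive roots of $K$, let $\pm\beta_1,\dots,\pm\beta_m$ be the nonzero weights of $\Pg_\C$, and set
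$$Z=\Big\{\tfrac12\textstyle\sum_i t_i\beta_i\ :\ |t_i|\le1\Big\}\subset V .$$

\begin{theo}\label{formula}
For every $X$ and every $p$,
\begin{equation}\label{zono}
\alpha_p=\frac{\dim\Gg}{24}-\max_\sigma\ \dist(\sigma+\rho_K,Z)^2,
\end{equation}
where $\sigma$ runs over the weights of $\Lambda^p\Pg_\C$. Moreover $\alpha_0>\alpha_1>\dots>\alpha_m=0$. The spectrum of $\Delta_p$ is $[\alpha_p,\infty)$, except when $p=m=d/2$, in which case it is $\{0\}\cup[\alpha_{m-1},\infty)$.
\end{theo}

The values of $\alpha_p$ were found by Donnelly \cite{Do} for real hyperbolic spaces and by Pedon \cite{P1,P2} for complex and quaternionic ones. Lohou\'e and Mehdi \cite{LM} treat some Hermitian spaces, and \cite{CCL} gives lower bounds on bounded symmetric domains.

Formula \eqref{zono} itself follows quickly from existing work. We obtain it by applying Laplace's method to Bismut's formula for the heat trace \cite{Bi}. Shen, Song and Tang \cite{SST} carried out this analysis for irreducible homogeneous bundles and related it to Vogan's minimal $K$-types \cite{V}. For forms, the difficulty that remains is the maximum over $\sigma$, an extremal problem on $p$-element sets of weights. Our two main results concern its value. The first gives the size of the gap, uniformly in the space and in the degree.

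\begin{theo}\label{gap}
There is an absolute constant $C$ with the following property. If $X$ is irreducible and $\kappa$ is the smallest squared length of a root of $\Gg_\C$, then for every $p$
$$\frac{\kappa}{8}\Big(q+\frac{q^2}{2l}\Big)\ \le\ \alpha_p\ \le\ C\kappa\Big(q+\frac{q^2}{2l}\Big).$$
\end{theo}

Thus the gap grows linearly over the first $l$ degrees away from the middle range. The quadratic growth familiar from rank one takes over only after that.

The second result concerns ten classical series, which we divide into two types.
\begin{itemize}
\item Type $\C$: $SL(n,\C)$, $SU(n,n)$.
\item Type $\R$: $SL(n,\R)$, $SL(n,\mathbb H)$, $SO(n,\C)$, $Sp(2n,\C)$, $Sp(2n,\R)$, $SO^*(2n)$, $SO(n,n)$, $Sp(n,n)$.
\end{itemize}
For integers $j,k\ge1$ and $\frac1{j+k}\le x\le\frac1j$, put
$$\varphi_{j,k}(x)=\frac1{(j+k)^2}\Big(3(j+k)x-2-\frac{j-k}{\sqrt{jk}}\big((j+k)x-1\big)^{3/2}\Big).$$
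This is the value of $ju^3+kv^3$ when $ju+kv=1$, $ju^2+kv^2=x$ and $u\ge v\ge0$. Put also $\varphi_{0,2}(x)=1-\frac3{\sqrt2}(1-x)^{3/2}$. Define $\Phi_\C(0)=\Phi_\R(0)=0$ and, for $\frac1{j+1}\le x\le\frac1j$,
$$\Phi_\C(x)=\varphi_{j,1}(x),\qquad
\Phi_\R(x)=\begin{cases}\varphi_{j,1}(x)&\text{if $j$ is even,}\\
\min\{\varphi_{j,2}(x),\varphi_{j-1,2}(x)\}&\text{if $j$ is odd.}\end{cases}$$

\begin{theo}\label{profile}
There is an absolute constant $C$ such that, for every space $X$ of type $\F\in\{\R,\C\}$ and every $p$,
$$\Big|\frac{\alpha_p}{\alpha_0}-\Phi_\F\Big(\Big|1-\frac{2p}{d}\Big|\Big)\Big|\le\frac Cl .$$
\end{theo}

For hyperbolic spaces of large dimension, the corresponding profile is the parabola $x^2$. Here $\Phi_\R\ge\Phi_\C\ge x^2$. Both profiles touch the parabola at each point $1/j$, and they have a corner there when $j\ge2$.

Up to affine changes of coordinates, $\Phi_\C$ is Razborov's curve for the minimal density of triangles in a graph \cite{R}. It is also the curve found in \cite{SPT} for Kendall's and Spearman's rank correlations. Our proof uses neither result. In the spirit of Nikiforov's work on cliques \cite{N}, we study first and second variations at an extremal configuration. The eight series of type $\R$ impose a reflection symmetry on that configuration, and this changes the answer.

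\section{A formula for the bottom of the spectrum}

We recall some standard structure theory. Let $R_\Kg$ and $R_\Pg$ be the sets of nonzero weights of $\Tg$ in $\Kg_\C$ and $\Pg_\C$; each has multiplicity one there. The union $R=R_\Kg\cup R_\Pg$ is a root system, possibly not reduced. A weight vector $E$ of weight $\beta$ and its conjugate $\bar E$ generate a copy of $\mathfrak{sl}_2$ with coroot $2\beta/|\beta|^2$.

The centralizer $\Hg$ of $\Tg$ is a Cartan subalgebra of $\Gg$. For a chamber $\mathcal C$ of $R$, let $\rho_{\mathcal C}$ be half the sum of the roots of $(\Gg_\C,\Hg_\C)$ that are positive on $\mathcal C$. Then $\rho_{\mathcal C}\in\mathcal C$, and $|\rho_{\mathcal C}|^2=\dim\Gg/24$ by the formula of Freudenthal and de Vries. For $\xi\in V$ set
$$\rho_\Kg(\xi)=\tfrac14\sum_{\beta\in R_\Kg}|\beta(\xi)|,\qquad
\rho_\Pg(\xi)=\tfrac14\sum_{\beta\in R_\Pg}|\beta(\xi)|,$$
and $\rho_\Gg(\xi)=\rho_\Kg(\xi)+\rho_\Pg(\xi)=\max_{\mathcal C}\langle\rho_{\mathcal C},\xi\rangle$. Let $s_q(\xi)$ be the sum of the $q$ smallest of the numbers $|\beta_1(\xi)|,\dots,|\beta_m(\xi)|$, and put
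$$F_q(\xi)=\frac{\dim\Gg}{24}+|\xi|^2-2\rho_\Gg(\xi)+2s_q(\xi).$$
On the closure of $\mathcal C$ we have $F_q(\xi)=|\xi-\rho_{\mathcal C}|^2+2s_q(\xi)$.

\begin{lem}\label{min}
We have $\alpha_p=\min_VF_q$.
\end{lem}

\begin{proof}
By Kuga's lemma, $-\Delta_p$ is the Casimir operator. Bismut's formula \cite[Theorem 6.1.1]{Bi}, taken at the identity, states that the kernel $h_t$ of $e^{-t\Delta_p}$ satisfies
$$\tr h_t(o,o)=\frac{e^{-t\dim\Gg/24}}{(4\pi t)^{\dim\Gg/2}}\int_{i\Kg}J(Y)\,\tr_{\Lambda^p\Pg_\C}(e^{Y})\,e^{-|Y|^2/4t}\,dY .$$
Here $J$ is $K$-invariant, and on $V$ it is given by
$$J=\prod_{\beta\in R_\Pg/\pm}\frac{\beta/2}{\sinh(\beta/2)}\ \prod_{\beta\in R_\Kg/\pm}\frac{\sinh(\beta/2)}{\beta/2}.$$
The largest eigenvalue of $\xi\in V$ on $\Lambda^p\Pg_\C$ is
\begin{equation}\label{top}
\max_\sigma\langle\sigma,\xi\rangle=2\rho_\Pg(\xi)-s_q(\xi).
\end{equation}
Extend $F_q$ to $i\Kg$ by invariance and put $Y=2t\xi$. The integrand is positive. Multiplied by $e^{-t\dim\Gg/24}$, it equals $e^{-tF_q(\xi)}$ up to a factor bounded above and below by fixed powers of $2+t|\xi|$. Since $F_q$ is continuous and grows quadratically, $-t^{-1}\log\tr h_t(o,o)$ tends to $\min F_q$ as $t\to\infty$.

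By homogeneity, $\tr h_t(o,o)$ is the Laplace transform of a positive measure whose support is the spectrum of $\Delta_p$. So the limit is also $\alpha_p$.
\end{proof}

By \eqref{top}, the lemma can be written
\begin{equation}\label{maxform}
\alpha_p=\frac{\dim\Gg}{24}-\max_{\sigma,\xi}\Big(2\langle\sigma,\xi\rangle+2\rho_\Kg(\xi)-2\rho_\Pg(\xi)-|\xi|^2\Big).
\end{equation}
Using the Weyl group of $K$, we may replace $\rho_\Kg(\xi)$ by $\langle\rho_K,\xi\rangle$. Since $\rho_\Pg$ is the support function of $Z$, the maximum over $\xi$ is then $\dist(\sigma+\rho_K,Z)^2$. This gives \eqref{zono}.

\begin{lem}
For $0\le q<m$ we have $\min F_q<\min F_{q+1}$.
\end{lem}

\begin{proof}
Clearly $F_q\le F_{q+1}$. Suppose that the minima agree, and let $\xi$ minimize $F_{q+1}$. Then $\xi$ minimizes $F_q$, and at least $q+1$ of the $\beta_i$ vanish at $\xi$. We mark with a prime the objects built only from the weights that vanish at $\xi$.

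Take a longest $\beta\in R'_\Pg$ and put $\eta=2\beta/|\beta|^2$. For small $\epsilon>0$,
$$\tfrac12\big(F_q(\xi+\epsilon\eta)+F_q(\xi-\epsilon\eta)\big)-F_q(\xi)
=\epsilon^2|\eta|^2-2\epsilon\big(\rho'_\Kg(\eta)+\rho'_\Pg(\eta)-s'_q(\eta)\big).$$
The elements $\gamma\ne\pm\beta$ of $R'_\Pg$ satisfy $\gamma(\eta)\in\{0,\pm1\}$. Let $k$ be the number of those with $\gamma(\eta)=1$, so that $\rho'_\Pg(\eta)=1+k/2$. For each of them $\gamma-\beta\in R'_\Kg$, by $\mathfrak{sl}_2$ theory, so $\rho'_\Kg(\eta)\ge k/2$. The largest term is omitted from $s'_q$, so $s'_q(\eta)\le2\rho'_\Pg(\eta)-2=k$. The right-hand side is therefore at most $\epsilon^2|\eta|^2-2\epsilon<0$, a contradiction.
\end{proof}

By the Plancherel theorem, the spectrum of $\Delta_p$ consists of finitely many half-lines and eigenvalues. The only eigenvalue that occurs is $0$, for $p=m=d/2$ (\cite[Proposition 1.2 and Corollary 2.3]{O}). In that case, the restriction of $\Delta_m$ to the orthogonal complement of its kernel is equivalent to two copies of $\Delta_{m-1}$ on coexact forms. On exact forms, if $m\ge2$, we have $\Delta_{m-1}\ge\alpha_{m-2}>\alpha_{m-1}$. So the coexact spectrum starts at $\alpha_{m-1}$. Theorem \ref{formula} follows.

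\section{Estimation of the spectral gap}

In this section $X$ is irreducible. We compare $\alpha_p$ with $h(q)=\min_{\mathcal C}s_q(\rho_{\mathcal C})$.

\begin{lem}\label{height}
We have $\frac12h(q)\le\alpha_p\le2h(q)$.
\end{lem}

\begin{proof}
For the upper bound, evaluate $F_q$ at $\rho_{\mathcal C}$.

Now let $\xi\in\bar{\mathcal C}$, and write $s_q(\xi)=\langle\tau,\xi\rangle$, where $\tau$ is a sum of $q$ distinct elements of $R_\Pg$ that are positive on $\mathcal C$. For every $\eta\in V$ we have $\langle\rho_{\mathcal C}-\tau,\eta\rangle\le\rho_\Gg(\eta)\le|\rho_{\mathcal C}||\eta|$. Hence $|\rho_{\mathcal C}-\tau|\le|\rho_{\mathcal C}|$, that is, $|\tau|^2\le2\langle\tau,\rho_{\mathcal C}\rangle$. It follows that
$$F_q(\xi)\ge|\xi-\rho_{\mathcal C}|^2+\langle\tau,\xi\rangle\ge\langle\tau,\rho_{\mathcal C}\rangle-\tfrac14|\tau|^2\ge\tfrac12\langle\tau,\rho_{\mathcal C}\rangle\ge\tfrac12h(q).$$
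\end{proof}

\begin{lem}
For each $c>0$, at most $2l$ elements $\beta\in R_\Pg$ satisfy $\langle\beta,\rho_{\mathcal C}\rangle=c$.
\end{lem}

\begin{proof}
The difference of two such elements is orthogonal to $\rho_{\mathcal C}$, so it is not in $R$. Their scalar products are therefore nonpositive. As they lie in an open half-space, they are linearly independent, and their Dynkin graph is a forest. So at least half of them, say $\gamma_1,\dots,\gamma_k$, are pairwise orthogonal.

For $i\ne j$, the sum $\gamma_i+\gamma_j$ is a reflection of $\gamma_i-\gamma_j$, so it is not in $R$ either. If $E_i\in\Pg_\C$ has weight $\gamma_i$, the vectors $E_i+\bar E_i\in\Pg$ are thus independent and commute. Hence $k\le l$.
\end{proof}

The numbers $\langle\beta,\rho_{\mathcal C}\rangle$ are nonzero multiples of $\kappa/2$. Consequently
$$h(q)\ge\frac\kappa2\sum_{j=1}^q\Big\lceil\frac j{2l}\Big\rceil\ge\frac\kappa4\Big(q+\frac{q^2}{2l}\Big),$$
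which gives the lower bound in Theorem \ref{gap}.

For the upper bound we may discard finitely many spaces. So let $\Gg$ be a classical algebra of $N\times N$ complex matrices, with $N$ large. In the usual orthogonal coordinates, $|e_i|^2$ is comparable to $\kappa$ and the number of coordinates is comparable to $N$. The system $R$ has type $A$, $B$, $C$, $D$ or $BC$. For the standard chamber, the coordinates of $\rho_{\mathcal C}$ form an arithmetic progression of step $1$ or $2$, with a term of absolute value at most $2$.

Choose $\mathcal C$ uniformly at random. This permutes the coordinates at random, with random signs outside type $A$. Hence there is an absolute $C_1$ such that, for each $\beta\in R$ and each integer $1\le k\le N$, the inequality $|\langle\beta,\rho_{\mathcal C}\rangle|\le C_1\kappa k$ has probability at least $k/N$. For $q\geq 1$ take $k=\lceil qN/m\rceil$. In some chamber, at least $q$ of the $\beta_i$ then satisfy this inequality, so
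$$h(q)\le C_1\kappa\,q\,(1+qN/m).$$
In Cartan's list, $m/(lN)$ is bounded below by a positive absolute constant. With Lemma \ref{height}, this proves Theorem \ref{gap}.

\section{An extremal problem}

Let $\mathcal P_\C$ be the set of compactly supported probability measures on the real line, and $\mathcal P_\R$ the subset of even ones. For $x\in[0,1]$ put $y=1-x$ and
\begin{equation}\label{Wdef}
W_x(\mu)=\min_{c\ge0}\Big(cy+\iint(|s-t|-c)_+\,d\mu(s)d\mu(t)\Big)-\int s^2d\mu(s).
\end{equation}
This section is devoted to the following result.

\begin{prop}\label{extremal}
For $\F\in\{\R,\C\}$ we have $1-3\sup_{\mathcal P_\F}W_x=\Phi_\F(x)$.
\end{prop}

Call $(\mu,A)$ \emph{admissible} if $\mu\in\mathcal P_\F$ and $A$ is an antisymmetric kernel with $|A|\le1$ and $\iint|A|\,d\mu d\mu\le y$. When $\F=\R$ we also require $A(-s,-t)=-A(s,t)$. We write $A\mu(s)=\int A(s,t)\,d\mu(t)$.

\begin{lem}\label{dual}
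The supremum of $W_x$ on $\mathcal P_\F$ equals that of $\int(A\mu)^2d\mu$ over admissible pairs. It is continuous in $x$, and it is attained by a centered measure on $[-1,1]$.
\end{lem}

\begin{proof}
Let $(\mu,A)$ be admissible and $g=A\mu$. For every $c\ge0$,
$$cy+\iint(|g(s)-g(t)|-c)_+\ge\iint|A|\,|g(s)-g(t)|\ge\iint A\,(g(s)-g(t))=2\int g^2 .$$
So the measure $g_*\mu\in\mathcal P_\F$, which is centered and carried by $[-1,1]$, satisfies $W_x(g_*\mu)\ge\int g^2d\mu$.

Conversely, the minimum in \eqref{Wdef} is the integral of $|s-t|$ over the fraction $y$ of pairs on which it is largest. It thus equals $\iint a(|s-t|)\,|s-t|$ for some $0\le a\le1$ of integral $y$. With $A=a(|s-t|)\sgn(s-t)$ we get
$$W_x(\mu)=\int(2sA\mu-s^2)\,d\mu\le\int(A\mu)^2d\mu .$$
The remaining claims follow by compactness.
\end{proof}

By continuity we may assume that $0<x<1$ and that $1/x$ is not an integer. We fix a maximizer $\mu$ on $[-1,1]$.

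\begin{lem}\label{first}
There is $\lambda>0$ such that, with $A(s,t)=\sgn(s-t)\mathbf 1_{|s-t|>\lambda}$:
\begin{enumerate}
\item[i)] $U(s)=2\int(|s-t|-\lambda)_+d\mu(t)-s^2$ is constant on $\supp\mu$;
\item[ii)] for $s\in\supp\mu$ we have $\mu\{s\pm\lambda\}=0$, $U'(s)=0$ and $A\mu(s)=s$;
\item[iii)] $\iint|A|\,d\mu d\mu=y$ and $W_x(\mu)=\int(A\mu)^2d\mu$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $I$ be the compact interval of minimizing $c$ in \eqref{Wdef}, and define $U_c$ like $U$, with $c$ in place of $\lambda$. Let $\nu\in\mathcal P_\F$ be carried by $[-2,2]$. The right derivative of $W_x(\mu+\epsilon(\nu-\mu))$ at $\epsilon=0$ is $\min_{c\in I}\int U_c\,d(\nu-\mu)$, and it is nonpositive.

This integral is affine in $\nu$. It is convex in $c\in I$, because $\int U_c\,d\mu$ is affine on $I$. By the minimax theorem, a single $\lambda\in I$ makes it nonpositive for all $\nu$. Since $U$ is even when $\F=\R$, we get in both cases $U\le\int U\,d\mu$ on $[-2,2]$, with equality on $\supp\mu$.

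The function $U(s)+s^2$ is convex, so $U$ is differentiable at these maxima. As $U'=2A\mu-2s$, this gives ii). In particular $\{|s-t|=\lambda\}$ is a null set. Minimality in $c$ then rules out $\lambda=0$ and gives iii).
\end{proof}

We have $U''=2\big(\mu(\cdot-\lambda)+\mu(\cdot+\lambda)-1\big)$. So i) and ii) imply, for any open interval $J$ with endpoints in $\supp\mu$:
\begin{equation}\label{bar}
\text{on $J$, the measure $\mu(\cdot-\lambda)+\mu(\cdot+\lambda)$ has mass $|J|$ and mean the midpoint of $J$.}
\end{equation}

Put $P(s)=\mu[s-\lambda,s+\lambda]$. This function is not constant on $\supp\mu$. Indeed, suppose it is; its value is then $x$. Let $s_0=\min\supp\mu$. Then $A\mu$ is constant on $\supp\mu\cap[s_0,s_0+\lambda]$, so by ii) this set is a single atom of mass $x$. Repeating the argument shows that $1/x$ is an integer, which we excluded.

A \emph{variation} is a signed measure of total mass zero, carried by finitely many points of $\supp\mu$, and even if $\F=\R$. Set
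$$Q(\omega)=\int(A\omega)^2d\mu+\iint(|s-t|-\lambda)_+\,d\omega(s)d\omega(t).$$

\begin{lem}\label{second}
If $\omega$ is a variation with $\int P\,d\omega=0$, then $Q(\omega)\le0$. In particular, $Q$ is not positive definite on any plane of variations.
\end{lem}

\begin{proof}
Keep $A$ fixed and let $L(\nu)=\int(A\nu)^2d\nu-\lambda\iint|A|\,d\nu d\nu$. Expanding, and using $A\mu(s)=s$, we find
\begin{equation}\label{expand}
L(\mu+\omega)=L(\mu)+\int U\,d\omega+Q(\omega)+\int(A\omega)^2d\omega .
\end{equation}
The linear term vanishes when $\omega$ has mass zero.

First let $\omega$ have a bounded density with respect to $\mu$, instead of finite support. Choose $\omega'$ of the same kind with $\int P\,d\omega'\ne0$. The implicit function theorem gives $\mu_\epsilon=\mu+\epsilon\omega+O(\epsilon^2)\omega'$ in $\mathcal P_\F$ with $\iint|A|\,d\mu_\epsilon d\mu_\epsilon=y$. By Lemma \ref{dual}, $L(\mu_\epsilon)\le L(\mu)$, so $Q(\omega)\le0$.

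For a variation $\omega$, replace each Dirac mass $\delta_s$ by the normalized restriction of $\mu$ to a small interval centered at $s$. Restore the constraint with a multiple of $\omega'$. Since $\mu\{s\pm\lambda\}=0$, this multiple tends to zero as the intervals shrink, and $Q$ passes to the limit.
\end{proof}

Call two points \emph{adjacent} if their distance is less than $\lambda$. A \emph{cluster} is a connected component of $\supp\mu$ for this relation.

\begin{lem}\label{clusters}
The support of $\mu$ is finite. Every cluster is a single atom, with one possible exception when $\F=\R$: a symmetric cluster of three or four atoms, in which only consecutive atoms are adjacent.
\end{lem}

\begin{proof}
A \emph{triple} consists of points $u<v<w$ of $\supp\mu$ such that $J=(u,v)$ and $J'=(v,w)$ are shorter than $\lambda$. Put
$$\omega=a(\delta_v-\delta_u)+b(\delta_w-\delta_v),\qquad D=a\mathbf 1_J+b\mathbf 1_{J'}.$$
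Then $A\omega(t)=-D(t-\lambda)-D(t+\lambda)$ for $\mu$-almost every $t$, and \eqref{bar} gives
$$Q(\omega)=a^2|J|+b^2|J'|-2ab\,(w-u-\lambda)_+ .$$
This form is positive definite, because $w-u-\lambda<\min(|J|,|J'|)$. So when $\F=\C$ there are no triples, and the support is finite. By Lemma \ref{first} ii), two distinct atoms never have the same atoms within distance $\lambda$. This excludes clusters of two atoms and settles the case $\F=\C$.

Now let $\F=\R$ and $u\ge0$. Let $\check\omega$ be the reflection of $\omega$. Put $\tilde Q=\frac12Q(\omega+\check\omega)$ and $H(t)=D(t+\lambda)+D(t-\lambda)-D(\lambda-t)$. Using $A\check\omega(t)=-A\omega(-t)$ and $\omega=-D'$, we get two expressions:
\begin{align}
\tilde Q&=\int_{t>0}H^2d\mu-2ab\,(w-u-\lambda)_++\int D(s)D(\lambda-s)\,ds\label{Q1}\\
&=Q(\omega)+\int D(s)D(\lambda-s)\,ds-\int D(\lambda+t)D(\lambda-t)\,d\mu(t).\label{Q2}
\end{align}
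The two integrals in \eqref{Q2} vanish if the triple lies in one of $[0,\lambda/2]$, $[\lambda/2,\lambda]$, $[\lambda,\infty)$. So there are no such triples. Hence the support is finite, and no two of its points are at distance $\lambda$.

These integrals also vanish for a triple in a non-symmetric cluster. Indeed $u>\lambda/2$ in that case, and an atom $t$ with $\lambda\pm t\in(u,w)$ would put both $t$ and $-t$ in the cluster. So non-symmetric clusters are single atoms.

There are at most two atoms in $[0,\lambda]$. For three of them, \eqref{Q2} would read
$$\tilde Q=\tfrac12\int\big(D(s)+D(\lambda-s)\big)^2ds .$$
This is positive definite, because no two atoms have sum $\lambda$.

Suppose now that a symmetric cluster has at least three nonnegative atoms, and let $u<v<w$ be the last three. Then $w>\lambda$ and $\mu(J'+\lambda)=0$. Put $\mu_\pm=\mu(J\pm\lambda)$. Note that $\mu_+=\mu\{w\}$ if $w-u>\lambda$, and $\mu_+=0$ otherwise. We have $P(v)-P(u)=\mu_+-\mu_-$ and $P(w)-P(v)=-|J'|$. The choice
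$$a=1,\qquad b=(\mu_+-\mu_-)/|J'|$$
therefore gives $\int P\,d\omega=0$. We show that $\tilde Q>0$, which contradicts Lemma \ref{second}. Observe that $\int D(s)D(\lambda-s)\,ds=(\lambda-2u)_+$ when $u+v>\lambda$.

\smallskip
\emph{Case 1: $u+v>\lambda$ and $w-u>\lambda$.} Here $u>0$, and $u$ is the largest atom in $J'-\lambda$. By \eqref{bar} it is at least the midpoint of that interval, so $w-u-\lambda\le|J'|/2$. Since $H(w)=1$, formula \eqref{Q1} gives
$$\tilde Q\ge\mu_+-(\mu_+-\mu_-)_++(\lambda-2u)_++H(u)^2\mu\{u\}.$$
This is positive if $\mu_->0$ or $2u<\lambda$. Otherwise $H(u)=b>0$, and it is again positive.

\smallskip
\emph{Case 2: $u+v>\lambda$ and $w-u<\lambda$.} Here $b<0$ and $Q(\omega)=|J|+b^2|J'|$. The last integral in \eqref{Q2} is at most
$$\mu\big((J-\lambda)\cap(\lambda-J)\big)+b^2\mu\big((J'-\lambda)\cap(\lambda-J')\big).$$
These two measures are at most $|J|$ and $|J'|$ respectively. One of them is zero, since $\lambda$ cannot lie in both $J$ and $J'$. So $\tilde Q>0$.

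\smallskip
\emph{Case 3: $u+v<\lambda$.} The only atoms in $[0,\lambda]$ are $u$ and $v$. Write $J'-\lambda=(-g,h)$, so that $g>u$ and $0<h<v$. By \eqref{bar}, $\int_{-g}^ht\,d\mu=(h^2-g^2)/2$. As $\mu$ is even and has no atom in $(u,v)$, this forces
$$h\le g,\qquad\int_h^gt\,d\mu=\frac{g^2-h^2}2 .$$
On the positive atoms, $H=\mathbf 1_{J+\lambda}-\mathbf 1_{\lambda-J}-b\mathbf 1_{(h,g)}$, and these three intervals are disjoint. Also $(w-u-\lambda)_+=|J\cap(0,h)|$ and $\int D(s)D(\lambda-s)\,ds\ge2b\,|J\cap(0,g)|$. With $M=\mu((h,g))$ and $e=|J\cap(h,g)|$, formula \eqref{Q1} gives
$$\tilde Q\ge|J|+2be+Mb^2 .$$
It suffices to show that $M|J|>e^2$ when $e>0$. In that case $h<g$, so $(h,g)$ contains an atom.

If $g<v$, this atom is $u$. Then $M=(g^2-h^2)/(2u)>g-u=e$, and $|J|>e$.

If $g>v$, then $\mu_-=0$, and \eqref{bar} applied to $J$ gives $h=(u+v)/2$. Then $e=|J|/2$ and $M=(g^2-h^2)/(2v)>e/2$.

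\smallskip
So a symmetric cluster has at most two nonnegative atoms. Since distinct atoms have distinct neighbourhoods, it is a single atom or has the stated form.
\end{proof}

\begin{proof}[Proof of Proposition \ref{extremal}]
Call $1-3\int(A\mu)^2d\mu$ the \emph{cost}, and let $M_i$ be the masses of the clusters. On the $i$-th cluster, $A\mu$ is the sum of an internal term of mean zero and of the constant $c_i=\sum_{j<i}M_j-\sum_{j>i}M_j$. Moreover $3\sum M_ic_i^2=1-\sum M_i^3$. So both $x$ and the cost are sums of contributions from the clusters. For a cluster of mass $M$ these are:
$$\begin{array}{c|c|c}
\text{masses of the atoms}&x&\text{cost}\\ \hline
M&M^2&M^3\\
(z,\ M-2z,\ z)&M^2-2z^2&M^3-6z^3\\
M(\tfrac12-b,\ b,\ b,\ \tfrac12-b)&M^2(\tfrac12+2b^2)&M^3(\tfrac14+6b^2-6b^3)
\end{array}$$
Conversely, take any row of such blocks with total mass one and the given $x$, symmetric if $\F=\R$. It defines an admissible pair. By Lemma \ref{dual}, $\mu$ has least cost among these rows.

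\smallskip
\emph{Four atoms do not occur.} We replace such a block by a cheaper one with the same mass and the same contribution $x'$ to $x$. By homogeneity take $M=1$.

If $b\le\frac14$, use three atoms with $z^2=\frac14-b^2$. The cost is
$$1-\tfrac34(1-4b^2)^{3/2}<\tfrac14+\tfrac92b^2\le\tfrac14+6b^2-6b^3 .$$
If $b>\frac14$, put $a=\frac12-b$. Then $x'=1-2a+2a^2$, and the cost is $\frac12(3x'-1)+6ab^2$. Three separate atoms $(s,1-2s,s)$ have the same $x'$ for some $0<s<a/2$. Their cost is $\frac12(3x'-1)+3s^2(1-2s)$, which is smaller.

\smallskip
\emph{The masses.} Put $z=0$ if there is no cluster of three atoms. As a function of the masses of the atoms, $-3L$ equals, up to a constant,
$$\sum_i(M_i^3-3\lambda M_i^2)-6z^3+6\lambda z^2 .$$
By \eqref{expand} it is critical at $\mu$. So $z=2\lambda/3$ if $z\neq0$, and $M_i^2-2\lambda M_i$ does not depend on $i$. Either all the $M_i$ are equal, or there are $j$ large ones $\lambda+\gamma$ and $k$ small ones $\lambda-\gamma$, with $\gamma>0$. By Lemma \ref{second},
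\begin{equation}\label{hess}
\sum_i(M_i-\lambda)\dot M_i^2-2\lambda\dot z^2\ge0
\end{equation}
for every variation with $\sum M_i\dot M_i=2z\dot z$.

Suppose first that $z\ne0$. The central mass exceeds $2z=4\lambda/3$. If the masses were unequal, it would be a large one and $\gamma>\lambda/3$. Take $\dot M=1$ on a symmetric pair of small clusters, $\dot M=-2/j$ on each large one, and $\dot z=-3\gamma/\lambda$. The left side of \eqref{hess} is then $\gamma(4/j-2)-18\gamma^2/\lambda<0$, a contradiction.

So there are $j$ clusters of mass $1/j$, with $j$ odd. Then $x=1/j-2z^2$, the cost is $1/j^2-6z^3$, and $z<1/(2j)$. If $j\ge3$, then $x>1/(j+2)$, and $\varphi_{j,2}$ is concave with value $1/j^2$ and slope $3/(2j)$ at $1/j$. Hence
$$\varphi_{j,2}(x)\le\frac1{j^2}-\frac{3z^2}j<\frac1{j^2}-6z^3,$$
so a symmetric row of $j+2$ separate atoms is cheaper. Thus $j=1$, $x>1/2$, and the cost is $\varphi_{0,2}(x)$.

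Suppose now that $z=0$. The masses are unequal, since $1/x$ is not an integer. The cost is $\varphi_{j,k}(x)$, with $1/(j+k)<x<1/j$. A nonzero variation carried by the small atoms would violate \eqref{hess}. So $k=1$ when $\F=\C$. When $\F=\R$, either $k=2$, or $k=1$ and the small atom is central, which makes $j$ even.

All these rows exist throughout their ranges of $x$. The least of their costs is $\Phi_\F(x)$.
\end{proof}

\section{Estimation in large rank}

Let $X$ be of type $\F$, and let $E=\C^N$ be the defining representation of the matrix group, viewed as a $\Kg$-module. Its dimension $N$ is comparable to $l$. For $\xi\in V$, let $\mu$ be the normalized counting measure of the eigenvalues of $4\xi$ on $E$. It is centered, and it is even in type $\R$.

For $SU(n,n)$, $SO(n,n)$, $Sp(n,n)$, $Sp(2n,\R)$ and $SO^*(2n)$, we have $E=E_1\oplus E_2$ with $\dim E_1=\dim E_2$. We let $\mu_1,\mu_2$ be the corresponding measures. In the first three cases, $\Pg_\C$ is $E_1\otimes E_2^*$, with its dual added for $SU(n,n)$. In the last two, $E_2=E_1^*$, and $\Pg_\C$ is the sum of $S^2E_1$ or $\Lambda^2E_1$ and its dual.

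In the other five series we put $\mu_1=\mu_2=\mu$. There $\Pg_\C$ is $E\otimes E^*$, $S^2E$ or $\Lambda^2E$, up to a trivial summand.

In all cases $\mu=\frac12(\mu_1+\mu_2)$, and up to $O(1/N)$ in total variation:
\begin{itemize}
\item as $\beta$ runs over $R_\Pg$, the number $|\beta(4\xi)|$ has the law of $|s-t|$ under $\mu_1\otimes\mu_2$;
\item as $\beta$ runs over the weights of $\Gg_\C$, it has the law of $|s-t|$ under $\mu\otimes\mu$.
\end{itemize}
Moreover $4m/\dim\Gg=1+O(1/N)$, and $q/m=x+O(1/N)$ with $x=|1-2p/d|$. We also have $|\xi|^2=\sum\beta(\xi)^2$, summed over the weights of $\Gg_\C$ with multiplicity, and
$$s_q(\xi)=\max_{c\ge0}\Big(cq-\sum_i(c-|\beta_i(\xi)|)_+\Big).$$
So, as long as the eigenvalues of $\xi$ stay bounded,
\begin{multline}\label{limit}
\frac{24F_q(\xi)}{\dim\Gg}=1+3\int s^2d\mu-3\iint|s-t|\,d\mu d\mu\\
+3\max_{c\ge0}\Big(cx-\iint(c-|s-t|)_+\,d\mu_1d\mu_2\Big)+O(1/N).
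\end{multline}
When $\mu_1=\mu_2$, the main term is $1-3W_x(\mu)$. In general it is at least that. Indeed the kernel $(c-|s-t|)_+$ is positive definite, so its integral against $\mu_1\otimes\mu_2$ is at most its integral against $\mu\otimes\mu$.

\begin{lem}
If $\xi$ minimizes $F_q$, then $|\gamma(\xi)|\le3/2$ for all $\gamma\in R$.
\end{lem}

\begin{proof}
Moving $\xi$ by $\eta$ changes $F_q(\xi)-|\xi|^2$ by at most $\frac32\sum|\beta(\eta)|$, summed over the weights of $\Gg_\C$. So at a minimum, $2|\langle\xi,\eta\rangle|\le\frac32\sum|\beta(\eta)|$. For $\eta=2\gamma/|\gamma|^2$ the numbers $\beta(\eta)$ are integers, and hence $\sum|\beta(\eta)|\le\sum\beta(\eta)^2=4/|\gamma|^2$.
\end{proof}

Thus \eqref{limit} applies to a minimizer. Lemma \ref{min} and Proposition \ref{extremal} give
$$24\,\alpha_p/\dim\Gg\ge\Phi_\F(x)-O(1/N).$$

For the reverse inequality, take a centered maximizer $\mu_*$ of $W_x$ in $\mathcal P_\F$, carried by $[-1,1]$. Average its quantile function over equal subintervals of $[0,1]$. Use these averages as the eigenvalues of $4\xi$ on $E$, or on each of $E_1$ and $E_2$. The list has sum zero, and it is symmetric in type $\R$, so such a $\xi\in V$ exists. Then $\mu_1=\mu_2=\mu$, and $\mu$ is within $O(1/N)$ of $\mu_*$ in the Wasserstein distance. On $[-1,1]$, the functional $W_x$ is Lipschitz for this distance, uniformly in $x$. So \eqref{limit} gives
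$$24\,\alpha_p/\dim\Gg\le\Phi_\F(x)+O(1/N).$$
Since $\Phi_\F(1)=1$, dividing by the case $p=0$ proves Theorem \ref{profile}.

\section{Applications}

We first record some exact values.

\begin{prop}\label{exact}
\begin{enumerate}
\item[i)] For $SL(n,\R)/SO(n)$ and $0\le p\le n-1$, we have $\alpha_p=\frac{n^2-1}{24}-\frac{p^2}{4n}$.
\item[ii)] For $SL(n,\C)/SU(n)$ and all $p$, we have $\alpha_p\ge\frac{q(n+q)}{3n^2}$. Equality holds when $q=n(k-1)/2$ with $k$ dividing $n$, and then $\alpha_p=(k^2-1)/12$.
\end{enumerate}
\end{prop}

\begin{proof}
i) The nonzero weights of $\Pg_\C$ are $\pm2e_i$ and $\pm e_i\pm e_j$, together with $\pm e_i$ if $n$ is odd. We have $|\xi|^2=4n\sum\xi_i^2$ and $\rho_\Pg-\rho_\Kg=\sum|\xi_i|$. So the maximum in \eqref{maxform} is $\frac1{4n}\max_\sigma\sum_i(|\sigma_i|-1)_+^2$. There are $n-1$ weights with positive first coordinate. Taking $p$ of them, starting with $2e_1$, gives a sum at least $p^2$.

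Conversely, choose at most $p$ nonzero weights, with sum $\sigma$. We may assume all $\sigma_i\ge0$. Let $D_i$ be the number of chosen weights with positive $i$-th coordinate. Let $\epsilon_i$ be $1$ if $2e_i$ is chosen and $0$ otherwise, and put $k=\sum\epsilon_i$. Then $(\sigma_i-1)_+^2\le D_i(D_i-1)+\epsilon_iD_i$. Two distinct weights share at most one positive coordinate, and two of the form $2e_i$ share none. So $\sum D_i(D_i-1)\le p(p-1)-k(k-1)$. Also $\sum\epsilon_iD_i\le p+k(k-1)/2$. The total is at most $p^2$.

ii) Here $\rho_\Pg=\rho_\Kg$ and $m=\binom n2$, and we may assume $p\le m$. By \eqref{maxform},
$$4n\,\alpha_p=2\binom n2+2\binom n3-\max\sum_i\sigma_i^2,$$
where $\sigma$ is a sum of $p$ distinct roots $e_i-e_j$ with $i<j$. View these roots as the edges of a graph, and let $T$ be the number of triples of vertices with at least two missing edges. Expanding the square gives $\sum\sigma_i^2\le2p+2\big(\binom n3-T\big)$.

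There are $q$ missing edges. Counting pairs of them with a common vertex, as in Goodman's bound, gives $3T\ge q(2q/n-1)$. Hence $4n\alpha_p\ge2q+2T\ge\frac43q(1+q/n)$. Equality holds throughout when the missing edges form disjoint cliques, each on $k$ consecutive vertices, that cover all the vertices.
\end{proof}

We now turn to the quotients of $X$.

\medskip
\noindent\textbf{Definition.} Let $\Gamma\subset G$ be discrete and torsion free. Write $\gamma^+$ for the Cartan projection of $\gamma$, and $\rho$ for the half sum of the positive restricted roots. Following \cite{C}, let $\tilde\delta(\Gamma)$ be the critical exponent of
$$\sum_{\gamma\in\Gamma}e^{-\rho(\gamma^+)-s\dist(o,\gamma o)}.$$
We put $\theta=\max(\tilde\delta(\Gamma),0)/\sqrt{\alpha_0}$, and we write $\lambda_p$ for the bottom of the spectrum of $\Delta_p$ on $\Gamma\backslash X$.

\begin{thm}
Let $X$ be irreducible. There are absolute constants $c,C>0$ such that:
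\begin{enumerate}
\item[i)] $\lambda_p\ge\alpha_0\big((cq/m)^2-\theta^2\big)$. So $\Gamma\backslash X$ carries no nonzero $L^2$ harmonic $p$-form when $cq>\theta m$. For $SL(n,\C)$ one can take $c=1$.
\item[ii)] If $X$ has type $\F$, then $\lambda_p\ge\alpha_0\big(\Phi_\F(|1-2p/d|)-\theta^2-C/l\big)$.
\item[iii)] If $l\ge2$, $\theta=0$ and $p\ne d/2$, the spectrum of $\Delta_p$ on $\Gamma\backslash X$ is exactly $[\alpha_p,\infty)$, with $\alpha_p$ given by \eqref{zono}.
\end{enumerate}
\end{thm}

\begin{proof}
Carron \cite[Section 5]{C} proves that $\lambda_p\ge\alpha_p-\theta^2\alpha_0$. Theorem \ref{gap}, applied in degrees $p$ and $0$, gives $\alpha_p\ge(cq/m)^2\alpha_0$. For $SL(n,\C)$, Proposition \ref{exact} ii) gives $\alpha_p\ge(q/m)^2\alpha_0$. This proves i), and ii) follows from Theorem \ref{profile}.

In iii) we have $\lambda_0>0$, so the volume is infinite. By the theorem of Fraczyk and Gelander \cite{FG}, $\Gamma\backslash X$ then contains embedded balls of every radius. Compactly supported approximate eigenforms on $X$ can therefore be transplanted to it. So its spectrum contains $[\alpha_p,\infty)$, while $\lambda_p\ge\alpha_p$.
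\end{proof}

\begin{rem}
\begin{enumerate}
\item[i)] The octonionic hyperbolic plane was left open in \cite{CP}. There the weights of $\Pg_\C$ are $\frac12(\pm1,\pm1,\pm1,\pm1)$ and $\rho_K=\frac12(7,5,3,1)$. With curvature normalized to lie in $[-4,-1]$, formula \eqref{zono} reads $\alpha_p=156-4\max_\sigma\dist(\sigma+\rho_K,Z)^2$. In each degree $p\le7$ there are at most two sums of $p$ leading weights to compare, and one finds
$$(\alpha_0,\dots,\alpha_8)=(121,\ 97,\ 72,\ 49,\ 25,\ 16,\ 4,\ 1,\ 0).$$
\item[ii)] For quaternionic hyperbolic $n$-space in the same normalization, \eqref{zono} gives $\alpha_1=4n^2$. This matches the third line of the table in \cite[Theorem 2.4]{CP}, not the second. The ranges of those two lines appear to be interchanged in the arXiv version.
\item[iii)] Theorems \ref{formula} and \ref{gap} cover $SO(a,b)$, $SU(a,b)$ and $Sp(a,b)$ for all signatures. We have not determined their limit profile when $a/b$ tends to a number other than $1$.
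\end{enumerate}
\end{rem}

\end{document}
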